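\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\gen}{{\bar\eta}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Psef}{\overline{Eff}}
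\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Nef cones under specialisation]{Nef cones under specialisation for surfaces
with an anti-pluricanonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a family of smooth projective surfaces over an algebraically closed field of
characteristic zero, for instance $\Qb$. Assume that $|{-}mK|$ is non-empty on the
geometric generic fibre for some $m\geq1$. We prove that a Zariski dense set of closed
fibres has the same nef cone as the geometric generic fibre. No condition is imposed on
the singularities or multiplicities of the anti-pluricanonical divisor. The result covers
all families of rational surfaces of Picard number at most ten, and its conclusion can
fail after a single further blowup.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cones of divisors are usually computed for a very general member of a family, that is,
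away from countably many proper subvarieties of the base. Over a countable field these
subvarieties could contain every closed point. It is therefore a separate problem to
decide whether the very general answer occurs over $\Qb$.

For the N\'eron--Severi group, this problem was solved by Andr\'e \cite{And96} and, by a
$p$-adic method, by Maulik and Poonen \cite{MP12}: in characteristic zero, some closed
fibre has the Picard number of the geometric generic fibre. The nef cone is a finer
invariant. Lesieutre \cite{Les14} showed that on blowups of $\pr^2$ at ten points, where
the Picard number is constant, a single real class can lose nefness along infinitely many
divisors of the base. For a recent study of how the nef cone changes in families of
threefolds, see \cite{Lut26}.

\subsection{The specialisation problem}
Let $k$ be an algebraically closed field of characteristic zero. By a \emph{family of
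surfaces} we mean a smooth projective morphism $\cX\to B$ with connected two-dimensional
fibres, where $B$ is an irreducible variety over $k$. We write $X_\gen$ for the geometric
generic fibre.

\begin{dfn}
A point $b\in B(k)$ is \emph{nef-generic} if the specialisation map
$\NS(X_\gen)\to\NS(X_b)$ is an isomorphism which identifies $\Nef(X_\gen)$ with
$\Nef(X_b)$.
\end{dfn}

Our main result is the following.

\begin{thm}\label{main}
Let $\cX\to B$ be a family of surfaces such that $|{-}mK_{X_\gen}|\neq\emptyset$ for some
$m\geq1$. Then the nef-generic points are Zariski dense in $B(k)$.
\end{thm}

\begin{cor}\label{main:cor}
\leavevmode
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item Nef-generic points are dense in every family of rational surfaces with
$-K_{X_\gen}$ pseudoeffective. In particular, this holds for every family of rational
surfaces of Picard number at most ten.
\item Let $X$ be a smooth complex projective surface with $|{-}mK_X|\neq\emptyset$ for
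some $m\geq 1$. Then there are a smooth projective surface $X'$ over $\Qb$ and an isometry
$\NS(X)\to\NS(X')$ which identifies the canonical classes and the nef cones.
\end{enumerate}
\end{cor}

For K3 and abelian surfaces, the nef cone is determined by the lattice together with one
ample class, so Theorem \ref{main} is an immediate consequence of \cite{And96,MP12}. For
rational surfaces with $m=1$, the $(-2)$-curves are controlled by the restriction of line
bundles to an anticanonical curve; see \cite{Har97}, and \cite{GHK15} for cycles of
rational curves. If that curve is smooth or nodal, the theorem then becomes a
specialisation statement of the type proved by N\'eron \cite{Ner52}. For $m\geq2$ the
restriction need not carry such information: on a general Coble surface, the
anti-bicanonical curve is a $\pr^1$. Theorem \ref{main} allows every $m$ and every divisor
$D\in|{-}mK|$, including those for which $(X,\frac1mD)$ is not log canonical.

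\subsection{The method}
Apart from the components of $D$, the negative curves on a fibre are $(-1)$-curves, which
always deform, and $(-2)$-curves disjoint from $D$. The latter lift to a cyclic cover $Y$
which carries a rational $2$-form with some polar divisor $P$. In Section
\ref{sec:deform} we show that such a lift deforms as soon as its line bundle deforms and
stays trivial on $P$. This is a version, relative to $P$, of the semiregularity theorem of
Severi and Kodaira--Spencer. Our argument adapts the one in \cite[Lecture 23]{Mum66}; see
also \cite{Blo72}.

It remains to find a closed fibre on which $Y$ acquires no new divisor class and no new
class becomes trivial on $P$. We do this in Section \ref{sec:padic} by the $p$-adic method
of \cite{MP12}. The curve $P$ may be non-reduced, so we have to allow commutative groups
with an additive part.

\subsection{The hypothesis}
Some hypothesis is needed in Theorem \ref{main}. In Section \ref{sec:example} we check that
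the conclusion can fail for one-point blowups of Coble surfaces, which have Picard number
twelve. That example serves only to delimit the theorem, and we claim no priority for the
phenomenon. We do not settle the case of rational surfaces of Picard number eleven. In
particular, we do not decide whether Nagata's conjecture, now proved for very general
points \cite{OAI26,Tev26}, holds for some configuration of ten algebraic points.

\section{Notation and preliminaries}

\subsection{Notation}
For a smooth projective surface $X$, we write $\NS(X)=\Pic(X)/\Pic^0(X)$, and $\rho(X)$ is
its rank. The nef cone $\Nef(X)$ and the pseudoeffective cone $\Psef(X)$ are dual cones in
$\NS(X)_\R$. These objects do not change under extension of algebraically closed fields. A
\emph{negative curve} is an integral curve of negative self-intersection.

We denote by $\C_p$ the completion of an algebraic closure of $\Q_p$, and by $\OO_p$ its
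ring of integers. Recall that $\Qb$ is dense in $\C_p$ and that $\C_p$ is not algebraic
over $\Q_p$.

\subsection{Specialisation}
Different choices of the specialisation map differ by the Galois action on $\NS(X_\gen)$,
which preserves the nef cone. Thus, in proving Theorem \ref{main}, we may replace $B$ by
any irreducible variety which is dominant and generically finite over it. We may therefore
assume that $\NS(X_\gen)$ is generated by line bundles on $\cX$. Specialisation is then
given by restricting these line bundles.

\begin{thm}[{\cite[Proposition 3.6 and Theorem 1.7]{MP12}}]\label{thm:MP}
\leavevmode
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item For a smooth proper family in characteristic zero, the specialisation map on
N\'eron--Severi groups is injective and has torsion-free cokernel. In particular, it is an
isomorphism if the Picard numbers agree.
\item Let $\fB$ be an irreducible separated $\Z_p$-scheme of finite type, and let
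$\cX\to\fB$ be smooth and proper. Then the set of $b\in\fB(\OO_p)$ for which the
corresponding variety over $\C_p$ has Picard number larger than $\rho(X_\gen)$ is nowhere
dense in the $p$-adic topology.
\end{enumerate}
\end{thm}

We also use Cassels' embedding theorem \cite{Cas76}: a finitely generated domain of
characteristic zero embeds into $\Z_p$ for infinitely many primes $p$.

\begin{lem}\label{lem:criterion}
Let $\cX\to B$ be a family of surfaces and let $b\in B(k)$ satisfy
$\rho(X_b)=\rho(X_\gen)$. If the class of every negative curve on $X_b$ is pseudoeffective
on $X_\gen$, then $b$ is nef-generic.
\end{lem}

\begin{proof}
We identify the two N\'eron--Severi groups by Theorem \ref{thm:MP}(i). Effective classes
specialise to effective classes, so $\Psef(X_\gen)\subset\Psef(X_b)$. Conversely, let
$\Gamma\subset X_b$ be an integral curve with $\Gamma^2\geq0$. It has positive degree on a
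relatively ample class, so its class is pseudoeffective on $X_\gen$ by Riemann--Roch. The
remaining integral curves are covered by the hypothesis. Hence the pseudoeffective cones
agree, and so do their duals.
\end{proof}

\section{Specialising sections of commutative groups}\label{sec:padic}

In this section we produce the closed points that will turn out to be nef-generic. The
first lemma is a simple variant of the results in \cite[Section 5]{MP12}.

\begin{lem}\label{lem:series}
Let $K$ be a finite extension of $\Q_p$, let $K\langle z_1,\dots,z_n\rangle$ be the Tate
algebra, and let $W\subset K\langle z_1,\dots,z_n\rangle^g$ be a finite-dimensional
$\Q_p$-subspace. Then
\[
\Omega=\{z\in\OO_p^n\mid f(z)\neq0\text{ for all }f\in W\setminus\{0\}\}
\]
is open and non-empty.
\end{lem}

\begin{proof}
Let $\|\cdot\|$ be the Gauss norm. The set $W_0=\{f\in W\mid p^{-1}\leq\|f\|\leq1\}$ is
compact and contains a multiple of every non-zero element of $W$. If $z\in\Omega$, then
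$|f(z)|$ is bounded below on $W_0$ by a positive constant. Since
$|f(z')-f(z)|\leq|z'-z|$ for $f\in W_0$, the set $\Omega$ is open.

As $W$ is finite-dimensional, there is an $N\geq2$ such that every non-zero $f\in W$ has a
term of total degree less than $N$. Substitute
\[
z_i=u^{N^n+N^{i-1}},\qquad i=1,\dots,n.
\]
Distinct monomials of a given degree $d<N$ become distinct powers of $u$, with exponents
less than $(d+1)N^n$. Monomials of degree greater than $d$ give exponents at least
$(d+1)N^n$. Thus every non-zero $f\in W$ becomes a non-zero element of
$K\langle u\rangle^g$. By Weierstrass preparation, its zeros in $\OO_p$ are algebraic over
$\Q_p$. Any $u\in\OO_p$ transcendental over $\Q_p$ therefore gives a point of $\Omega$.
\end{proof}

\begin{prop}\label{prop:point}
Let $\cX\to B$ and $\cY\to B$ be families of surfaces. Let $G\to B$ be a smooth separated
commutative group scheme of finite type, and let $\Lambda\subset G(B)$ be a finitely
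generated subgroup. Then the points $b\in B(k)$ such that
\[
\rho(X_b)=\rho(X_\gen),\qquad \rho(Y_b)=\rho(Y_\gen),\qquad
\Lambda\to G_b(k)\text{ is injective}
\]
are Zariski dense.
\end{prop}

\begin{proof}
The hypotheses are preserved when we shrink $B$, so it suffices to find one such point.

\smallskip
\emph{Step 1.} In this step we pass to a $p$-adic polydisc on which the Picard numbers are
generic.

We may assume that $B$ is affine, that there is an \'etale map $x\colon B\to\A^n$, and that
the conormal bundle of the zero section of $G$ is free, of rank $g$. All these data,
including $\Lambda$, descend with the same properties to a finitely generated subring
$A\subset k$. After localising $A$, the model $B_A$ surjects onto $\Spec A$.

Choose an embedding $A\subset\Z_p$ with $p$ odd, and put $\fB=B_A\otimes_A\Z_p$. This scheme
is smooth and surjective over $\Z_p$ with irreducible generic fibre. Hence it is
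irreducible and $\fB(\OO_p)\neq\emptyset$. Let $k_0\subset k$ be the algebraic closure of
the fraction field of $A$. Extend the embedding of $A$ to an embedding $k_0\subset\C_p$,
whose image is then dense.

By Theorem \ref{thm:MP}(ii), there is a non-empty open set $V\subset\fB(\OO_p)$ on which
both Picard numbers are generic. As $x$ is \'etale, $V$ contains a point
$b_0\in\fB(\OO_K)$ for some finite extension $K$ of $\Q_p$. Put
$R=\OO_K\langle z_1,\dots,z_n\rangle$. For $e\geq1$, Hensel's lemma gives a unique
$\beta\in\fB(R)$ with
\[
\beta\equiv b_0\pmod{p^e},\qquad x(\beta)=x(b_0)+p^ez.
\]
Fix $e$ so large that $\beta(z)\in V$ for all $z\in\OO_p^n$. The coordinates of $x(\beta)$
are algebraically independent over $\Q_p$, so $\beta$ maps the generic point of $\Spec R$
to that of $B_A$. Consequently, $\Lambda\to G(R)$ is injective.

\smallskip
\emph{Step 2.} We now linearise $\Lambda$.

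Let $\Lambda_1$ be the kernel of $\Lambda\to G(R/pR)$. Since $\beta\equiv b_0$ modulo $p$,
this is also the kernel of $\Lambda\to G(\OO_K/p)$ given by $b_0$. The ring $\OO_p/p$ is
faithfully flat over $\OO_K/p$. Hence every $\lambda\notin\Lambda_1$ is non-zero at every
point $\beta(z)$.

Let $F$ be the formal group law over $R$ obtained by completing $\beta^*G$ along its zero
section. Then $\Lambda_1$ embeds in the group $F(pR)$, whose underlying set is $(pR)^g$.
The logarithm of $F$ has the form
\[
\log_F(T)=T+\sum_{|\nu|\geq2}a_\nu T^\nu .
\]
Its partial derivatives have coefficients in $R$, so $\|a_\nu\|\leq|\nu|$. Since
$jp^{1-j}<1$ for all $j\geq2$, the logarithm converges on $(pR)^g$ and preserves norms. We
obtain an injective homomorphism
\[
\log\colon\Lambda_1\to K\langle z_1,\dots,z_n\rangle^g,
\]
and $\lambda(\beta(z))=0$ implies $(\log\lambda)(z)=0$.

\smallskip
\emph{Step 3.} Apply Lemma \ref{lem:series} to the $\Q_p$-span of $\log\Lambda_1$. Since
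$k_0$ is dense in $\C_p$, we can choose $z\in\Omega$ with $x(b_0)+p^ez\in k_0^n$. As $x$ is
\'etale, $b=\beta(z)$ is defined over $k_0\subset k$. It has the required properties by
Steps 1 and 2.
\end{proof}

\section{Deforming $(-2)$-curves}\label{sec:deform}

Let $\pi\colon\cY\to B$ be a family of surfaces with $B$ smooth, and let $\cP\subset\cY$ be
an effective divisor, possibly zero, which is flat over $B$. Throughout this section we
assume:
\begin{equation}\label{eq:basechange}
R^1\pi_*\OO_\cY(-\cP)\text{ and }\pi_*\OO_\cP\text{ are locally free and commute with base
change.}
\end{equation}
Fix $b\in B(k)$ with maximal ideal $\fm$. Put $B_N=\Spec\OO_{B,b}/\fm^{N+1}$, and let $Y_N$
and $P_N$ be the restrictions of $\cY$ and $\cP$ to $B_N$. We write $Y=Y_0$ and $P=P_0$.

\begin{prop}\label{prop:deform}
Let $C\subset Y$ be a smooth rational curve disjoint from $P$. Assume that:
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
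\item some $\omega\in H^0(Y,K_Y+P)$ has no zero on $C$;
\item for every $N$, the line bundle $\OO_Y(C)$ extends to a line bundle on $Y_N$ which is
trivial on $P_N$.
\end{enumerate}
Then the relative Hilbert scheme of $\cY\to B$ is \'etale over $B$ at $[C]$.
\end{prop}

\begin{proof}
Let $s_0\in H^0(Y,\OO_Y(C))$ be an equation of $C$.

\smallskip
\emph{Step 1.} We show that multiplication by $s_0$ gives a surjection
\begin{equation}\label{eq:semireg}
H^1\big(Y,\OO_Y(-P)\big)\to H^1\big(Y,\OO_Y(C-P)\big).
\end{equation}
By (i) we have $K_Y\cdot C=0$, so $\OO_C(C)\simeq\OO_{\pr^1}(-2)$. Consider the sequence
\[
0\to\OO_Y(-P)\to\OO_Y(C-P)\to\OO_C(C)\to0.
\]
The induced map on $H^2$ is Serre dual to the inclusion
$H^0(K_Y+P-C)\to H^0(K_Y+P)$, whose image does not contain $\omega$. Hence it is not
injective, and the connecting map
\[
H^1(C,\OO_C(C))\to H^2(Y,\OO_Y(-P))
\]
is non-zero. Its source has dimension one, so it is injective. This gives the surjectivity
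of \eqref{eq:semireg}.

\smallskip
\emph{Step 2.} Fix $N$. By induction on $n\leq N$, we construct:
\begin{itemize}[leftmargin=*]
\item a line bundle $\cM$ on $Y_N$ extending $\OO_Y(C)$;
\item a trivialising section $\tau$ of $\cM|_{P_N}$;
\item a section $s_n$ of $\cM|_{Y_n}$ which extends $s_0$ and agrees with $\tau$ on $P_n$.
\end{itemize}
The pair $(\cM,\tau)$ is allowed to change with $n$.

For $n=0$, take the line bundle in (ii) and any trivialisation on $P_N$. On $P$, this
trivialisation differs from $s_0|_P$ by a unit. By \eqref{eq:basechange} the unit lifts to
$P_N$, and we rescale the trivialisation by the lift.

Suppose that the data have been constructed for some $n<N$, and put
$I=\fm^{n+1}/\fm^{n+2}$. By flatness, there is an exact sequence
\[
0\to I\otimes_k\OO_Y(-P)\to\OO_{Y_{n+1}}\to
\OO_{Y_n}\times_{\OO_{P_n}}\OO_{P_{n+1}}\to0.
\]
On the members of an affine cover we can thus choose lifts $\sigma_i$ of $s_n$ to $Y_{n+1}$
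which agree with $\tau$ on $P_{n+1}$. Their differences form a cocycle with values in
$I\otimes\OO_Y(C-P)$. By \eqref{eq:semireg}, after changing the $\sigma_i$ we have
\[
\sigma_i-\sigma_j=\bar a_{ij}s_0
\]
for a cocycle $(\bar a_{ij})$ with values in $I\otimes\OO_Y(-P)$. By
\eqref{eq:basechange}, this cocycle lifts to a cocycle $(a_{ij})$ with values in
$\fm^{n+1}\OO_{Y_N}(-P_N)$.

The $a_{ij}$ are nilpotent and $k$ has characteristic zero. Hence $(\exp a_{ij})$ is a
cocycle of units on $Y_N$, equal to $1$ on $Y_n$ and on $P_N$. Twist $\cM$ by this cocycle.
The twist does not affect $\tau$ or $s_n$. On $Y_{n+1}$ we have
$\sigma_i=\exp(a_{ij})\sigma_j$, so the $\sigma_i$ glue to the required section $s_{n+1}$ of
the twisted bundle.

\smallskip
\emph{Step 3.} The zero scheme of $s_N$ is flat over $B_N$ and has closed fibre $C$. Since
$H^0(C,\OO_C(C))=0$, the Hilbert scheme is unramified over $B$ at $[C]$. Its completed local
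ring therefore has the form $\widehat{\OO}_{B,b}/J$. The deformation over $B_N$ shows that
$J\subset\fm^{N+1}$. As $N$ is arbitrary, $J=0$.
\end{proof}

\section{The nef cone of a closed fibre}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1.} We construct a cover of $X_\gen$.

Let $\sigma$ be a non-zero section of $-mK_{X_\gen}$, let $D$ be its divisor, and let $U$ be
the complement of $D$. In the total space of $K_U$, the equation $\sigma\theta^m=1$ defines
a finite \'etale cover of $U$. Let $U'$ be a connected component. It carries a tautological
$2$-form $\omega$ without zeros.

Normalise $X_\gen$ in the function field of $U'$ and resolve the singularities. We obtain a
smooth projective surface $Y_\gen$ and a morphism $q\colon Y_\gen\to X_\gen$ with
$q^{-1}(U)=U'$. Let $P_\gen$ be the divisor of poles of $\omega$ on $Y_\gen$, with its
multiplicities. It is disjoint from $U'$.

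The group $\Pic^0(P_\gen)$ is a smooth commutative algebraic group. It parametrises the line
bundles of degree zero on every component of $P_\gen$; see \cite[Section 9.2]{BLR90}. Let
$H_\gen$ be the image of $\Pic^0(Y_\gen)$ in this group, and put
\[
G_\gen=\Pic^0(P_\gen)/H_\gen .
\]
If $P_\gen=0$, then $H_\gen$ and $G_\gen$ are trivial.

\smallskip
\emph{Step 2.} We spread out these data and choose $b$.

Picard schemes exist over a dense open subset of the base \cite[Section 9.4]{Kle05}, and
surjective homomorphisms of algebraic groups are smooth in characteristic zero. After a
generically finite base change and shrinking, we may thus assume that $B$ is smooth and
that the following hold.
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item $D$ extends to a divisor $\cD\in|{-}mK_{\cX/B}|$, and $Y_\gen$ extends to a family
$\cY\to B$. The map $q$ extends to a surjective morphism $\cY\to\cX$ which is finite \'etale
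over $\mathcal U=\cX\setminus\cD$.
\item $P_\gen$ extends to a divisor $\cP$ which is disjoint from $q^{-1}(\mathcal U)$ and
satisfies \eqref{eq:basechange}. The form $\omega$ extends to a section of $K_{\cY/B}+\cP$
without zeros on $q^{-1}(\mathcal U)$.
\item The prime components of $\cD$ and of $\cP$ are flat over $B$ with geometrically
integral fibres.
\item The groups $\NS(X_\gen)$ and $\NS(Y_\gen)$ are generated by line bundles on $\cX$ and
$\cY$ respectively.
\item There are homomorphisms of smooth separated group schemes of finite type over $B$,
\[
\Pic^0_{\cY/B}\longrightarrow H\longrightarrow\Pic^0_{\cP/B}\longrightarrow G,
\]
extending those of Step 1. The first is smooth and surjective, and the second identifies
$H$ with the kernel of the third.
\end{enumerate}

Fix a finitely generated subgroup $M\subset\Pic(\cY)$ which surjects onto $\NS(Y_\gen)$. Let
$M_0\subset M$ consist of the line bundles of degree zero on every component of $P_\gen$.
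By (c), this condition can be tested on any fibre. Restriction to $\cP$ gives a
homomorphism
\[
\lambda\colon M_0\to G(B).
\]
Let $b$ be any of the points given by Proposition \ref{prop:point} for
$\Lambda=\lambda(M_0)$. We claim that $b$ is nef-generic. By Lemma \ref{lem:criterion}, it
suffices to show that every negative curve $\Gamma\subset X_b$ has the numerical class of an
effective divisor on $X_\gen$.

\smallskip
\emph{Step 3.} We reduce to $(-2)$-curves.

If $\Gamma$ is a component of $D_b$, the assertion follows from (c). Otherwise
$-mK_{X_b}\cdot\Gamma=D_b\cdot\Gamma\geq0$. By adjunction, $\Gamma$ is then a smooth rational
curve with
\[
(\Gamma^2,\,K_{X_b}\cdot\Gamma)=(-1,-1)\quad\text{or}\quad(-2,0).
\]
In the first case the normal bundle of $\Gamma$ has no cohomology, so $\Gamma$ deforms to
$X_\gen$. In the second case $\Gamma$ is disjoint from $D_b$. As $\Gamma$ is simply
connected, by (a) there is a curve $C\subset Y_b$ which maps isomorphically onto it. By (b),
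the curve $C$ is disjoint from $P_b$ and satisfies condition (i) of Proposition
\ref{prop:deform}.

\smallskip
\emph{Step 4.} We verify condition (ii) of Proposition \ref{prop:deform}.

By the choice of $b$ and Theorem \ref{thm:MP}(i), we can write
\[
\OO_{Y_b}(C)\simeq\cL|_{Y_b}\otimes Q,\qquad \cL\in M,\quad Q\in\Pic^0(Y_b).
\]
Since $C\cap P_b=\emptyset$, we have $\cL|_{P_b}\simeq Q^{-1}|_{P_b}$. Hence $\cL\in M_0$ and
the section $\lambda(\cL)$ vanishes at $b$. By the choice of $b$, it vanishes identically.
Thus $\cL^{-1}|_\cP$ defines a section of $H$.

By (e), the preimage of this section in $\Pic^0_{\cY/B}$ is smooth over $B$. It contains
$[Q]$, so $[Q]$ lifts to a $B_N$-point of it for every $N$. Over an Artinian local ring with
algebraically closed residue field, the points of the Picard scheme are precisely the
isomorphism classes of line bundles. We therefore obtain a line bundle $Q_N$ on $Y_N$
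extending $Q$ such that $\cL|_{Y_N}\otimes Q_N$ is trivial on $P_N$. This is condition (ii).

By Proposition \ref{prop:deform}, the curve $C$ deforms to a curve on $Y_\gen$. The
pushforward of that curve by $q$ is an effective divisor on $X_\gen$. It has the same degree
as $\Gamma$ on every line bundle coming from $\cX$, so by (d) it has the numerical class of
$\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main:cor}]
Let $X$ be a rational surface with $-K_X$ pseudoeffective, and let $-K_X=Z+N$ be the Zariski
decomposition, with positive part $Z$. If $nZ$ is integral and $n>0$, then
\[
\chi(nZ)=1+\tfrac12(n^2+n)Z^2\geq1 .
\]
Moreover $h^2(nZ)=h^0(K_X-nZ)=0$, because $K_X$ is not pseudoeffective. Thus $nZ$ is
effective, and so is a multiple of $-K_X$. If $\rho(X)\leq10$, then
$h^0(-K_X)\geq K_X^2+1\geq1$. Part (i) now follows from Theorem \ref{main}.

For (ii), the surface $X$ is defined over a finitely generated extension of $\Qb$. It is
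therefore obtained by a field extension from the geometric generic fibre of a family over
$\Qb$. Take $X'$ to be the fibre over a nef-generic point.
\end{proof}

\section{An example}\label{sec:example}

In this section we show that one blowup can destroy the conclusion of Theorem \ref{main}. We
use automorphisms which act on a rational curve by affine transformations. This device is
due to Lesieutre \cite{Les18}, and was used with a transcendental multiplier by Dinh and
Oguiso \cite{DO19}. The automorphisms here are Coble's Bertini involutions; see
\cite{CD12}.

We work over an algebraic closure of $\Q(t)$. Let $x$ be an affine coordinate on $\pr^1$, and
regard
\[
q_0=x,\qquad q_1=x^2-x+1,\qquad q_2=x^2-x+t
\]
as binary quadratic forms, so that $q_0$ has roots $0$ and $\infty$. For general binary
quadratic forms $g_0,g_1,g_2$, consider the morphism
\[
\varphi=(g_0q_1q_2:g_1q_0q_2:g_2q_0q_1)\colon\pr^1\to\pr^2.
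\]

\begin{lem}\label{lem:sextic}
The map $\varphi$ is birational onto a sextic whose singular points all have multiplicity
two. The coordinate point $e_i$ is a node of this sextic, and its preimages are the roots of
$q_i$.
\end{lem}

\begin{proof}
The scheme-theoretic fibre over $e_i$ is $\{q_i=0\}$, and for general $g_0,g_1,g_2$ the two
branches have distinct tangents. This proves the second assertion and birationality.

Suppose that a fibre over another point $y$ contains a subscheme $Z$ of length three. Then
$Z$ avoids the roots of the $q_i$, and $(g_i/q_i)|_Z=u\cdot y$ for some $u\in H^0(\OO_Z)$. For
fixed $Z$, the map $(g_i)\mapsto(g_i/q_i)|_Z$ is an isomorphism of nine-dimensional spaces,
and the triples $u\cdot y$ form a set of dimension five. Since $Z$ moves in dimension three,
this does not happen for general $g_0,g_1,g_2$.
\end{proof}

Let $S$ be the blowup of the ten double points of the sextic, possibly infinitely near. The
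strict transform $C\simeq\pr^1$ of the sextic lies in $|{-}2K_S|$. Let $E_i$ be the
exceptional curve over $e_i$.

\begin{lem}\label{lem:curves}
For every $f\in\Z[t]$ there is a $(-1)$-curve $\Gamma_f\subset S$ which meets $C$ exactly at
$x=\infty$ and $x=(t-1)f(t)$.
\end{lem}

\begin{proof}
Contract $E_i$ and $E_j$, where $i\neq j$. The resulting surface has $K^2=1$, and the image
$C'$ of $C$ is an integral member of $|{-}2K|$. It is therefore a weak del Pezzo surface of
degree one. The system $|{-}2K|$ maps it with degree two onto a quadric cone, and the
covering involution is biregular \cite[Section 8.8]{Dol12}.

As $C'$ is integral, it is the pullback of a smooth conic. The involution acts on $C$ as the
deck transformation of the double cover of this conic. It thus exchanges the two preimages
of each node of $C'$. In particular it fixes both nodes and lifts to $S$. For
$(i,j)=(0,1),(0,2),(1,2)$, its action on $C$ must be
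\[
x\mapsto1/x,\qquad x\mapsto t/x,\qquad x\mapsto1-x
\]
respectively.

The group generated by these maps contains $x\mapsto tx$, hence $x\mapsto t^n-x$, and hence
the translations by $t^n-1$ for all $n$. It therefore contains the translation by
$(t-1)f(t)$. Let $\Gamma_f$ be the image of $E_0$ under an automorphism of $S$ inducing this
translation.
\end{proof}

Let $X$ be the blowup of $S$ at the point $0\in C$, with exceptional curve $E$. Spread out
$S$, its exceptional curves, $C$ and $X$ over a smooth curve $B$ over $\Qb$ on which $t$ is a
regular function.

\begin{prop}
The resulting family $\cX\to B$ has no nef-generic point in $B(\Qb)$.
\end{prop}

\begin{proof}
Let $b\in B(\Qb)$ and choose a non-zero $f\in\Z[t]$ with $f(t(b))=0$. On $S$, the curve
$\Gamma_f$ avoids $0\in C$, so it is a negative curve on $X$ and spans an extremal ray of
$\Psef(X)$. Since $\Gamma_f=(\Gamma_f-E)+E$, the class $\Gamma_f-E$ is not pseudoeffective on
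$X$. On the other hand, the specialisation of $\Gamma_f$ to $S_b$ is an effective divisor
through $0\in C_b$. Thus $\Gamma_f-E$ is effective on $X_b$.
\end{proof}

These surfaces have Picard number twelve. Together with Corollary \ref{main:cor}, this leaves
one case undecided.

\smallskip
\noindent\textbf{Question.} Does every family of rational surfaces of Picard number eleven
over $\Qb$ have a nef-generic point?

\begin{thebibliography}{GHK15}

\bibitem[And96]{And96} Y.~Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs},
Publ. Math. IH\'ES \textbf{83} (1996), 5--49.

\bibitem[Blo72]{Blo72} S.~Bloch, \emph{Semi-regularity and de Rham cohomology}, Invent.
Math. \textbf{17} (1972), 51--66.

\bibitem[BLR90]{BLR90} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models},
Springer, 1990.

\bibitem[Cas76]{Cas76} J.~W.~S.~Cassels, \emph{An embedding theorem for fields}, Bull.
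Austral. Math. Soc. \textbf{14} (1976), 193--198.

\bibitem[CD12]{CD12} S.~Cantat and I.~Dolgachev, \emph{Rational surfaces with a large group
of automorphisms}, J. Amer. Math. Soc. \textbf{25} (2012), 863--905.

\bibitem[DO19]{DO19} T.-C.~Dinh and K.~Oguiso, \emph{A surface with discrete and nonfinitely
generated automorphism group}, Duke Math. J. \textbf{168} (2019), 941--966.

\bibitem[Dol12]{Dol12} I.~Dolgachev, \emph{Classical algebraic geometry: a modern view},
Cambridge University Press, 2012.

\bibitem[GHK15]{GHK15} M.~Gross, P.~Hacking and S.~Keel, \emph{Moduli of surfaces with an
anti-canonical cycle}, Compos. Math. \textbf{151} (2015), 265--291.

\bibitem[Har97]{Har97} B.~Harbourne, \emph{Anticanonical rational surfaces}, Trans. Amer.
Math. Soc. \textbf{349} (1997), 1191--1208.

\bibitem[Kle05]{Kle05} S.~Kleiman, \emph{The Picard scheme}, in: Fundamental algebraic
geometry, Math. Surveys Monogr. \textbf{123}, Amer. Math. Soc., 2005, 235--321.

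\bibitem[Les14]{Les14} J.~Lesieutre, \emph{The diminished base locus is not always closed},
Compos. Math. \textbf{150} (2014), 1729--1741.

\bibitem[Les18]{Les18} J.~Lesieutre, \emph{A projective variety with discrete, non-finitely
generated automorphism group}, Invent. Math. \textbf{212} (2018), 189--211.

\bibitem[Lut26]{Lut26} W.~Lutz, \emph{Reflection groups on smooth projective threefolds},
arXiv:2610.32450.

\bibitem[MP12]{MP12} D.~Maulik and B.~Poonen, \emph{N\'eron--Severi groups under
specialization}, Duke Math. J. \textbf{161} (2012), 2167--2206.

\bibitem[Mum66]{Mum66} D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of
Math. Stud. \textbf{59}, Princeton University Press, 1966.

\bibitem[N\'er52]{Ner52} A.~N\'eron, \emph{Probl\`emes arithm\'etiques et g\'eom\'etriques
rattach\'es \`a la notion de rang d'une courbe alg\'ebrique dans un corps}, Bull. Soc. Math.
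France \textbf{80} (1952), 101--166.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Nagata's conjecture for plane curves}, preprint, 2026,
\url{github.com/openai/math}.

\bibitem[Tev26]{Tev26} J.~Tevelev, \emph{On OpenAI's proof of the Nagata conjecture},
arXiv:2610.30050.

\end{thebibliography}

\end{document}
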